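\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\E}{{\mathbf E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\acal}{\mathcal A}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\dcal}{\mathcal D}
\newcommand{\hcal}{\mathcal H}
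\newcommand{\lcal}{\mathcal L}
\newcommand{\ncal}{\mathcal N}
\newcommand{\pcal}{\mathcal P}
\newcommand{\ucal}{\mathcal U}
\newcommand{\kahler}{K\"ahler }
\newcommand{\szego}{Szeg\H{o} }

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Variance of random zeros: arbitrary test forms]
{Variance of random zeros on complex manifolds: a uniform formula for arbitrary test forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integral of a test form over the common zeros of $k$ independent Gaussian sections of the $N$-th power of a positive line bundle on a compact \kahler manifold. In every codimension $k$, we show that its variance is given by an explicit expression in the heat semigroup, with relative error $O(1/N)$ uniformly over all integrable test forms. Hence the Shiffman--Zelditch variance asymptotics hold precisely when $\ddbar$ of the test form is square integrable. We evaluate their universal Hermitian form by zeta values and prove their conjecture that it is positive definite. We also obtain the complete asymptotic expansion in every codimension, as well as the order of the number variance and the asymptotic normality of the number of zeros for arbitrary Borel sets. The proofs rest on an exact formula for the variance in higher codimension.
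\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the size of the fluctuations of the common zero set of several Gaussian random polynomials, or holomorphic sections, of large degree $N$. These fluctuations are measured by integrating a test form over the zero set. Smooth test forms and characteristic functions of smooth domains are known to give variances of different orders. Our main result is a single formula that covers both cases and every other integrable test form, including forms that depend on $N$.

We first fix the setting. Let $(L,h)\to M$ be a holomorphic line bundle with a smooth positively curved metric over a compact connected complex manifold of dimension $m$. Put $\om=\frac i2\Theta_h$ and $\Om_M=\om^m/m!$. A random section of $L^N$ is a linear combination, with independent standard complex Gaussian coefficients, of a basis of $H^0(M,L^N)$ that is orthonormal for $h^N$ and $\Om_M$. For $1\le k\le m$, we let $Z_N=Z_{s_1^N,\dots,s_k^N}$ be the current of integration over the common zeros of $k$ independent random sections. The \emph{linear statistic} $(Z_N,\phi)=\int_{Z_N}\phi$ is an integrable random variable for every real $(m-k,m-k)$-form $\phi$ with $L^1$ coefficients.

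Shiffman and Zelditch \cite[Theorem 1.1]{SZb} proved that for a fixed form $\phi$ of class $\ccal^3$,
\begin{equation}\label{SZsmooth}
\var(Z_N,\phi)=N^{2k-m-2}\Big[\int_MB_{mk}(\ddbar\phi,\ddbar\phi)\,\Om_M+O(N^{-1/2+\ep})\Big],
\end{equation}
where $B_{mk}$ is a universal Hermitian form. They computed $B_{m1}$ and conjectured that $B_{mk}$ is always positive definite. For a domain $U$ with piecewise smooth boundary without cusps, they showed in \cite{SZa} that
\begin{equation}\label{SZvolume}
\var\big(\vol_{2m-2k}[Z_N\cap U]\big)=N^{2k-m-1/2}\big[\nu_{mk}\vol_{2m-1}(\d U)+O(N^{-1/2+\ep})\big].
\end{equation}
For $k=1$ and $\phi\in\ccal^\infty$, Shiffman \cite{Sh} refined \eqref{SZsmooth} to a complete expansion. Recently Guo \cite{Gu} proved asymptotic normality in all codimensions, for $\ccal^3$ forms and for domains with piecewise $\ccal^2$ boundary. He also gave a positive lower bound for the integral in \eqref{SZsmooth} when $\ddbar\phi\ne0$. For rough test functions, the closest earlier result is the exact variance formula of Nazarov and Sodin \cite[Theorem 1.1]{NS1} for the Gaussian entire function of one variable, which rests on translation invariance.

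Let $\De\ge0$ be the Hodge Laplacian $dd^*+d^*d$. Norms of forms are the Riemannian ones, and $\|\cdot\|$ is the $L^2$ norm. For $0\le b\le k-1$ and $n\ge1$, we set
\begin{equation}\label{cbn}
c_b(n)=\frac{\pi^{m-2k}\,k!\,(k-1-b)!}{4\,b!}\binom{n+b}{k}\frac1{n^{m+3}},
\end{equation}
and we define, with $\ddbar\phi$ taken in the sense of currents,
\begin{equation}\label{HN}
\hcal_N(\phi)=\sum_{b=0}^{k-1}\sum_{n=1}^\infty c_b(n)\,\big\|e^{-\De/(8nN)}(\om^b\wedge\ddbar\phi)\big\|^2\ \in[0,+\infty].
\end{equation}

\begin{theo}\label{main}
There are constants $C$ and $N_0>C$, depending only on $(L,h)\to M$, with the following property. For all $N\ge N_0$, all $1\le k\le m$, and all real $(m-k,m-k)$-forms $\phi$ with $L^1$ coefficients,
$$\Big(1-\frac CN\Big)\hcal_N(\phi)\ \le\ N^{m+2-2k}\,\var(Z_N,\phi)\ \le\ \Big(1+\frac CN\Big)\hcal_N(\phi).$$
In particular,
\begin{equation}\label{twosided}
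\var(Z_N,\phi)\asymp N^{2k-m-2}\,\big\|(1+\De/N)^{-(m-k+2)/2}\,\ddbar\phi\big\|^2,
\end{equation}
with implied constants independent of $N$ and $\phi$.
\end{theo}

Infinite values are allowed, so the theorem also decides when the variance is finite. The order $1/N$ of the error is optimal in general (see \S\ref{s-expansion}). Letting $N\to\infty$, we find the exact range of validity of \eqref{SZsmooth} and settle the positivity conjecture:

\begin{cor}\label{leading}
The Hermitian form in \eqref{SZsmooth} is
\begin{equation}\label{Bmk}
B_{mk}(\al,\al)=\sum_{b=0}^{k-1}\Big(\sum_{n=1}^\infty c_b(n)\Big)|\om^b\wedge\al|^2,
\end{equation}
and it is positive definite. For every real form $\phi$ with $L^1$ coefficients,
$$\lim_{N\to\infty}N^{m+2-2k}\var(Z_N,\phi)=
\begin{cases}\int_MB_{mk}(\ddbar\phi,\ddbar\phi)\,\Om_M&\text{if }\ddbar\phi\in L^2,\\ +\infty&\text{otherwise.}\end{cases}$$
\end{cor}

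The coefficients in \eqref{Bmk} are $\pi^{m-2k}$ times rational combinations of $\zeta(m+3-k),\dots,\zeta(m+2)$. In the point case $k=m$, the limit is a constant times $\|\De\phi\|^2$. For $m=1,2,3$, this constant is
$$\frac{\zeta(3)}{16\pi},\qquad\frac{\zeta(3)}{8\pi^2},\qquad\frac{3(\zeta(3)+\zeta(5))}{8\pi^3}.$$

Next we extend the expansion of \cite{Sh} to all codimensions and to finite smoothness. We write $H^p$ for the $L^2$ Sobolev spaces, $\Scal$ for the Riemannian scalar curvature, and $\Ric$ for the Ricci endomorphism acting on forms as a derivation.

\begin{theo}\label{expansion}
There are symmetric differential operators $\pcal_j$ of order at most $2j$ such that, for each integer $p\ge1$ and each real $L^1$ form $\phi$ with $\al=i\ddbar\phi\in H^p$,
$$\var(Z_N,\phi)=N^{2k-m-2}\Big[\sum_{j=0}^{p-1}\frac{\acal_j}{N^j}+O\big(N^{-p}\|\al\|_{H^p}^2\big)\Big],\qquad\acal_j=\langle\pcal_j\al,\al\rangle.$$
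Here $\acal_0=\int_MB_{mk}(\al,\al)\,\Om_M$ and, with $\be_b=\om^b\wedge\al$,
$$\acal_1=-\sum_{b=0}^{k-1}\Big(\sum_{n=1}^\infty\frac{c_b(n)}{4n}\Big)\int_M\Big(|\nabla\be_b|^2+\langle\Ric\be_b,\be_b\rangle-\tfrac12\Scal|\be_b|^2\Big)\Om_M.$$
\end{theo}

Thus for $\ccal^3$ forms the remainder in \eqref{SZsmooth} is $O(1/N)$.

We turn to discontinuous statistics. For a Borel set $U\subset M$, let $\per(U)\in[0,\infty]$ be its perimeter, that is, the total variation of $1_U$. When $k=m$, let $\ncal_N^U$ be the number of zeros in $U$. With $\mathsf h_t$ the scalar heat kernel, we put
$$g_U(t)=\int_U\int_{M\smallsetminus U}\mathsf h_t(z,w)\,\Om_M(w)\,\Om_M(z),$$
\begin{equation}\label{gamma}
\gamma_{mk}(n)=\pi^{m-2k}\,\frac{k!\,(m-1)!}{(m-k)!}\,\frac1{n^{m+3}}\sum_{b=0}^{k-1}\binom{m-k+b}{b}\binom{n+b}k.
\end{equation}

\begin{theo}\label{number}
Let $\nu_{mk}=\frac1{8\sqrt\pi}\sum_{n\ge1}n^{3/2}\gamma_{mk}(n)$.
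\begin{itemize}
\item[i)] If $\per(U)<\infty$, then
$$\var\big(\vol_{2m-2k}[Z_N\cap U]\big)=N^{2k-m-1/2}\big[\nu_{mk}\per(U)+o(1)\big].$$
If $U$ is a domain with $\ccal^\infty$ boundary, the $o(1)$ is $O(1/N)$.
\item[ii)] For large $N$, uniformly over all Borel sets $U$,
$$\var(\ncal_N^U)\asymp N^mg_U(1/N)\ge c\,N^{m-1/2}\vol(U)\vol(M\smallsetminus U),$$
where $c>0$. Moreover, $N^{1/2-m}\var(\ncal_N^U)\to\nu_{mm}\per(U)$ for every Borel set, whether its perimeter is finite or not.
\end{itemize}
\end{theo}

These lower bounds lead to central limit theorems without any smoothness assumption:

\begin{theo}\label{normal}
Let $\phi_N$ be uniformly bounded real $(m-k,m-k)$-forms with Borel coefficients such that $\var(Z_N,\phi_N)\ge N^{2k-2m+\ep}$ for some $\ep>0$ and all large $N$. Then $(Z_N,\phi_N)$, normalized to have mean $0$ and variance $1$, converges in distribution to the standard Gaussian. This applies in particular to:
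\begin{itemize}
\item[i)] $\ncal^U_N$, for every $m$ and every Borel set with $0<\vol(U)<\vol(M)$;
\item[ii)] $(Z_N,\phi)$, for $m\ge3$, every $k$, and every bounded $\phi$ with $\ddbar\phi\ne0$.
\end{itemize}
\end{theo}

For the Gaussian entire function of one variable, the analogues of the general statement and of (i) are in \cite{NS2}, while the analogue of (ii) is false \cite{NS1}.

Let us describe the ideas of the proofs. In \cite{SZa,SZb}, the variance in higher codimension is written as a sum of products of singular currents derived from the dilogarithm of $\rho=P_N^2$, where $P_N$ is the normalized \szego kernel. As in the Wiener chaos method of Sodin and Tsirelson \cite{ST}, also used in \cite{NS1,Gu}, we expand in powers of $\rho$. Our key observation is an algebraic identity (Lemma \ref{product}) that collapses each product into a single term. The result is an exact series for the variance (Theorem \ref{exact}) whose terms are nonnegative and have smooth kernels. We then compare the $n$-th term with the heat operator at time $1/(4nN)$. For $n=k=1$, this is essentially the comparison of the Berezin transform with the heat operator made in \cite{LM,IKPS}. Here it is needed on forms, uniformly in $n$, and with an error that can be summed over $n$ at every frequency.

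After recalling some known facts in \S\ref{s-background}, we derive the exact series in \S\ref{s-exact}. Theorem \ref{main} and Corollary \ref{leading} are proved in \S\ref{s-main}, and the other three theorems in \S\S\ref{s-expansion}--\ref{s-normal}. Some remaining questions are listed in \S\ref{s-open}.

\section{Background}\label{s-background}

We write $r=r(z,w)$ for the Riemannian distance, and $\d_1,\dbar_1,\d_2,\dbar_2$ for the differentials in the two factors of $M\times M$. The symbol $\boxtimes$ denotes the exterior product of forms or currents on the two factors. We use a fixed finite atlas, and constants $C,c>0$ may change from line to line.

\subsection{The \szego kernel}

Let $e_L$ be a local holomorphic frame with $\|e_L\|_h^2=e^{-\psi}$, so that $\om=\frac i2\ddbar\psi$. Writing the orthonormal basis as $f_je_L^N$, we put
$$K_N(z,w)=\sum_jf_j(z)\overline{f_j(w)},\qquad\Pi_N(z,w)=e^{-N(\psi(z)+\psi(w))/2}K_N(z,w).$$
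We always take $N$ so large that $L^N$ has no base points. The following objects do not depend on the frames:
\begin{equation}\label{objects}
\rho=\frac{|K_N(z,w)|^2}{K_N(z,z)K_N(w,w)},\quad\theta=\frac i{2\pi}\ddbar\log K_N(z,z),\quad\sigma=\frac i{2\pi}\d_1\dbar_2\log K_N(z,w).
\end{equation}
We have $0\le\rho\le1$, with $\rho=1$ on the diagonal. The form $\sigma$ is defined on the dense open set $\{\rho>0\}$.

On a small chart, let $\Psi(z,w)$ be smooth, with $\Psi(z,z)=\psi(z)$ and $\Psi(w,z)=\overline{\Psi(z,w)}$, and with $\dbar_1\Psi$ vanishing to infinite order on the diagonal. Then $D:=\psi(z)+\psi(w)-2\operatorname{Re}\Psi\ge cr^2$. We use the following form of the off-diagonal asymptotics; see \cite{SZ2,BBS,HM,MM}.

\begin{theo}\label{szego}
Away from the diagonal, $\Pi_N=O(N^{-\infty})$ locally in $\ccal^\infty$. Near the diagonal,
$$\Pi_N=(N/\pi)^m\,e^{N(\Psi(z,w)-\psi(z)/2-\psi(w)/2)}\,F_N(z,w)+O(N^{-\infty})\quad\text{in }\ccal^\infty,$$
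where $F_N$ has a $\ccal^\infty$ asymptotic expansion in powers of $1/N$ with leading term $1$.
\end{theo}

Let $\ucal_R=\{(z,w):r^2\le RN^{-1}\log N\}$ and $D_N=-N^{-1}\log\rho$.

\begin{lem}\label{regions}
{\rm i)} Given $l$ and $q$, for large $R$ the derivatives of $\Pi_N$ of order at most $l$ are $O(N^{-q})$ outside $\ucal_R$.

{\rm ii)} For fixed $R$ and large $N$, we have $\rho>0$ on $\ucal_R$. There $D_N$, $\frac\pi N\sigma$ and $\frac\pi N\theta$ have complete expansions in powers of $1/N$, valid with all derivatives, whose coefficients are smooth on a fixed neighborhood of the diagonal. They begin
$$D_N=D+O(N^{-2}),\quad\tfrac\pi N\sigma=\tfrac i2\d_1\dbar_2\Psi+O(N^{-2}),\quad\tfrac\pi N\theta=\om+O(N^{-2}).$$
The function $D_N$ and all its coefficients vanish to second order on the diagonal.
\end{lem}

\begin{proof}
The exponential in Theorem \ref{szego} has modulus $e^{-ND/2}$, which gives (i). On $\ucal_R$, its reciprocal and the derivatives of its reciprocal are bounded by powers of $N$. So the remainder can be absorbed into $F_N$, and we may take logarithms. The last assertion holds because $D_N\ge0$, with equality on the diagonal.
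\end{proof}

\subsection{The heat kernel}

Since $M$ is K\"ahler, $\De$ preserves bidegree and commutes with $\d$, $\dbar$ and $\lcal=\om\wedge$. By \cite[Theorem 2.30]{BGV}, the kernel of $e^{-t\De}$ on forms is, for $0<t\le1$,
\begin{equation}\label{heat}
(4\pi t)^{-m}\chi(r)\,e^{-r^2/4t}\,\Phi(t,z,w)+O(t^\infty)\quad\text{with all derivatives}.
\end{equation}
Here $\chi$ is a cutoff equal to $1$ near $0$, and $\Phi$ is smooth up to $t=0$. Moreover, $\Phi(0,z,w)$ is $1+O(r^2)$ times parallel transport from $w$ to $z$. The standard Gaussian and gradient bounds for the scalar kernel \cite{LY}, \cite[Ch.~5]{Hs} give
\begin{equation}\label{gradient}
|\nabla_z\mathsf h_t(z,w)|\le Ct^{-1/2}\,\mathsf h_{2t}(z,w),\qquad0<t\le1.
\end{equation}
Finally, by \cite[Theorem 1.2]{BPP} applied to $1_U$, every Borel set satisfies
\begin{equation}\label{perimeter}
\lim_{t\to0}t^{-1/2}g_U(t)=\per(U)/\sqrt\pi\ \in[0,\infty].
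\end{equation}

\subsection{Zero currents}

By Bertini's theorem, the sections almost surely meet transversally. The volume of their common zero set is then a constant multiple of $N^k$. For a random section $s=fe_L^N$, let $u$ be $\log\big(|f|^2/K_N(z,z)\big)$ minus its mean. The law of $u(z)$ does not depend on $z$ or $N$ and has all moments. If $Y$ is a fixed closed complex submanifold, the Poincar\'e--Lelong formula says that almost surely
\begin{equation}\label{PL}
[Y\cap Z_s]=[Y]\wedge\big(\theta+\tfrac i{2\pi}\ddbar u\big).
\end{equation}
By induction, $\E Z_N=\theta^k$. Hence $\phi\mapsto(Z_N,\phi)$ is continuous from $L^1$ forms to integrable random variables. For standard complex Gaussians $\xi,\xi'$ that are jointly complex Gaussian, one has (see \cite[\S3]{SZa} or \cite{NS1})
\begin{equation}\label{dilog}
\cov(\log|\xi|^2,\log|\xi'|^2)=\Li\big(|\E\xi\overline{\xi'}|^2\big),\qquad\Li(x)=\sum_{n\ge1}\frac{x^n}{n^2}.
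\end{equation}

\section{An exact formula for the variance}\label{s-exact}

From now on $a=k-1-b$, and we often omit the wedge between forms of even degree. We put
$$A=\theta\boxtimes\theta,\qquad S=-\sigma\wedge\bar\sigma,\qquad\Gamma_{n,b}=\rho^nS^aA^b\quad(n>a).$$
The form $\Gamma_{n,b}$ is real and symmetric in $z,w$, and it extends smoothly to $M\times M$. Indeed, $\d_1K_N\wedge\dbar_2K_N$ has square zero. Therefore $K_N^{a+1}\sigma^a$ is a homogeneous polynomial of degree $a+1$ in $K_N$ and its derivatives.

\begin{theo}\label{exact}
Suppose that $L^N$ has no base points. Let $\phi$ be a real $(m-k,m-k)$-form with $L^1$ coefficients, and let $\al=i\ddbar\phi$. Then $\var(Z_N,\phi)=\sum_{n\ge1}V_n(\phi)$ in $[0,\infty]$, where
$$V_n(\phi)=\frac{k!}{4\pi^2n^3}\sum_{b=0}^{k-1}\frac1{a!\,b!}\binom{n+b}k\big(\al\boxtimes\al,\,\Gamma_{n,b}\big)\ \ge0.$$
The terms with $n\le a$, whose binomial coefficient is zero, are omitted.
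\end{theo}

For $k=1$ and smooth $\phi$, this is the bipotential formula \cite[Theorem 3.1]{SZa}. To pass to higher codimension, we set
$$\dcal=\big(\tfrac i{2\pi}\d_1\dbar_1\big)\big(\tfrac i{2\pi}\d_2\dbar_2\big),\qquad G_n=n^{-2}\dcal\rho^n.$$

\begin{lem}\label{product}
On $\{\rho>0\}$, we have $G_n\wedge G_{n'}=G_{n+n'}\wedge(A+S)$ for all $n,n'\ge1$.
\end{lem}

\begin{proof}
Let $\ell=\log\rho$. For $p,q\in\{1,2\}$, consider the $2$-forms
$$x_{pq}=\tfrac i{2\pi}\d_p\ell\wedge\dbar_q\ell,\qquad y_{pq}=\tfrac i{2\pi}\d_p\dbar_q\ell.$$
Since $K_N$ is holomorphic in $(z,\bar w)$, we have $\d_1\d_2\ell=\dbar_1\dbar_2\ell=0$ and
$$y_{11}=-\theta(z),\quad y_{22}=-\theta(w),\quad y_{12}=\sigma,\quad y_{21}=\bar\sigma.$$
Each $y_{pq}$ is annihilated by all four of $\d_1,\dbar_1,\d_2,\dbar_2$. Furthermore,
$$\dbar_1x_{22}=-y_{21}\wedge\dbar_2\ell,\qquad\d_1x_{22}=-\d_2\ell\wedge y_{12},\qquad\tfrac i{2\pi}\d_1\dbar_1x_{22}=-y_{12}y_{21}.$$
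Applying $\frac i{2\pi}\d_1\dbar_1$ to $\frac i{2\pi}\d_2\dbar_2\rho^n=\rho^n(ny_{22}+n^2x_{22})$, we obtain
\begin{equation}\label{Gn}
G_n=\rho^n(\Xi_0+n\Xi_1+n^2\Xi_2),
\end{equation}
where
\begin{gather*}
\Xi_0=y_{11}y_{22}-y_{12}y_{21}=A+S,\qquad\Xi_2=x_{11}x_{22},\\
\Xi_1=x_{11}y_{22}+x_{22}y_{11}-x_{12}y_{21}-x_{21}y_{12}.
\end{gather*}
A product of the $x_{pq}$ vanishes whenever a $1$-form is repeated. The only surviving products are $x_{11}x_{22}$ and $x_{12}x_{21}=-x_{11}x_{22}$. Hence
$$\Xi_1^2=2\Xi_0\Xi_2,\qquad\Xi_1\Xi_2=\Xi_2^2=0.$$
Multiplying out \eqref{Gn} for $n$ and $n'$ now gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Fix $0<\tau<1$. Let $s=(s_1,\dots,s_k)$ be the random system, and let $s'=\sqrt\tau\,s+\sqrt{1-\tau}\,\tilde s$, where $\tilde s$ is an independent copy. Write $Z_N'$ for the zero current of $s'$. We claim that
\begin{equation}\label{twopoint}
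\E(Z_N\boxtimes Z_N')=\big(A+\dcal\Li(\tau\rho)\big)^k=\Big(A+\sum_{n\ge1}\tau^nG_n\Big)^k.
\end{equation}
The series converges in $\ccal^\infty$, since $0\le\rho\le1$. To prove the claim, condition on the first $k-1$ sections of $s$ and $s'$, with zero sets $Y$ and $Y'$. Let $u,u'$ be the functions in \eqref{PL} for $s_k,s_k'$. They are centered, and $\E\,u(z)u'(w)=\Li(\tau\rho)$ by \eqref{dilog}. Thus, for every smooth test form $\eta$ on $M\times M$, the conditional expectation of $(Z_N\boxtimes Z_N',\eta)$ is
$$\int_{Y\times Y'}\big(A\wedge\eta+\Li(\tau\rho)\,\dcal\eta\big)=\int_{Y\times Y'}\big(A+\dcal\Li(\tau\rho)\big)\wedge\eta.$$
Fubini's theorem applies because $Y$ and $Y'$ have constant volume. Induction on $k$ yields \eqref{twopoint}.

There are $\binom{n-1}{j-1}$ ways of writing $n$ as an ordered sum of $j$ positive integers. So by Lemma \ref{product}, the coefficient of $\tau^n$ in \eqref{twopoint} is
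$$G_n\sum_{j=1}^k\binom kj\binom{n-1}{j-1}(A+S)^{j-1}A^{k-j}.$$
By Vandermonde's identity, the coefficient of $S^aA^b$ in this sum is
\begin{equation}\label{vandermonde}
\sum_j\binom kj\binom{n-1}{j-1}\binom{j-1}a=\binom{n-1}a\binom{n+b}b=\frac{k!}{a!\,b!\,n}\binom{n+b}k.
\end{equation}
As $A$ and $S$ are annihilated by the four differentials, $G_nS^aA^b=n^{-2}\dcal\Gamma_{n,b}$. The resulting identity between smooth forms extends from $\{\rho>0\}$ to $M\times M$ by continuity. Put $X(s)=(Z_N,\phi)$. Integration by parts gives, for smooth $\phi$,
\begin{equation}\label{covtau}
\cov\big(X(s),X(s')\big)=\sum_{n\ge1}\tau^nV_n(\phi).
\end{equation}
By \eqref{twopoint}, the expected product of the volume measures of $Z_N$ and $Z_N'$ has a bounded density. Hence $\E|(Z_N,\phi_1)(Z_N',\phi_2)|\le C_{N,\tau}\|\phi_1\|_{L^1}\|\phi_2\|_{L^1}$, and \eqref{covtau} extends to $\phi\in L^1$.

Let $\mathsf M_\tau X=\E(X(s')\mid s)$ be the Ornstein--Uhlenbeck operator. It satisfies $\mathsf M_\tau=\mathsf M_{\sqrt\tau}^2$ and acts by $\tau^{j/2}$ on the $j$-th Wiener chaos. For smooth $\phi$, the variable $X$ is bounded, and \eqref{covtau} shows that $V_n(\phi)$ is the squared norm of its projection to the $2n$-th chaos. So $V_n(\phi)\ge0$, and by continuity this holds for all $\phi\in L^1$.

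Finally, the left side of \eqref{covtau} equals $\var(\mathsf M_{\sqrt\tau}X)$. This is at most $\var(X)$. It tends to $\var(X)\in[0,\infty]$ as $\tau\uparrow1$ by Fatou's lemma, because $\mathsf M_{\sqrt\tau}X\to X$ in $L^1$. Monotone convergence on the right side completes the proof.
\end{proof}

\section{The uniform variance estimate: Proof of Theorem \ref{main}}\label{s-main}

For $n>a$, we put $t=1/(4nN)$. We define two symmetric smoothing operators $T=T_{N,n,b}$ and $T^0=T^0_{N,n,b}$ on $(m-k+1,m-k+1)$-forms by
$$\langle T\al,\al'\rangle=\frac{(4\pi t)^{-m}}{(a!)^2}\Big(\frac\pi N\Big)^{2k-2}\big(\al'\boxtimes\al,\Gamma_{n,b}\big),\qquad T^0=(\lcal^b)^*e^{-t\De}\lcal^b,$$
where $\al,\al'$ are real. With $\al=i\ddbar\phi$, Theorem \ref{exact} and \eqref{HN} read
\begin{equation}\label{sums}
N^{m+2-2k}V_n(\phi)=\sum_bc_b(n)\langle T\al,\al\rangle,\qquad\hcal_N(\phi)=\sum_{n,b}c_b(n)\langle T^0\al,\al\rangle.
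\end{equation}

\subsection{The kernels near the diagonal}

On $\ucal_R$, the kernel of $T$ has the form
$$(4\pi t)^{-m}e^{-D_N/4t}\,W_N(z,w),$$
where $W_N$ does not depend on $n$. By Lemma \ref{regions}, $W_N$ has a complete expansion in $1/N$, beginning $W_N=W+O(N^{-2})$. The kernel of $T^0$ is given by \eqref{heat} with $\Phi$ replaced by $\Phi_b=(\lcal^b)^*\Phi\lcal^b$.

\begin{lem}\label{jets}
We have $D-r^2=O(r^4)$ and $W-\Phi_b(0,\cdot,\cdot)=O(r^2)$.
\end{lem}

\begin{proof}
The jets of $D$ and $W$ along the diagonal are limits of those of $D_N$ and $W_N$, so they do not depend on the chart or the frame. We choose \kahler normal coordinates and a frame centered at $z$, in which
$$\psi(w)=|w|^2-\tfrac14\sum\mathsf R_{p\bar qj\bar l}\,w_p\bar w_qw_j\bar w_l+O(|w|^5),$$
where $\mathsf R$ is the curvature tensor. The Taylor series of $\Psi$ is obtained by polarizing that of $\psi$. Hence
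\begin{equation}\label{Dnormal}
D(0,w)=\psi(w)+O(|w|^5),\qquad\d_1\dbar_2\Psi(0,w)=\sum dz_j\wedge d\bar w_j+O(|w|^3).
\end{equation}
The forms $e_{jl}=\frac i2dz_j\wedge d\bar z_l$ are orthonormal at $0$. So are their products $e_{JL}=e_{j_1l_1}\cdots e_{j_al_a}$, where $J,L$ are increasing multi-indices. By \eqref{Dnormal}, the leading coefficient of $(\pi/N)^{2a}S^a$ at $(0,w)$ is
$$\Big(\sum_{j,l}e_{jl}\boxtimes\overline{e_{jl}}\Big)^a+O(|w|^3)=(a!)^2\sum_{J,L}e_{JL}\boxtimes\overline{e_{JL}}+O(|w|^3).$$
Let $\Om_E$ be the Euclidean volume form. For $\be=\om^b\wedge\al$, define the coefficients $\be_{JL}$ by $\be\wedge\overline{e_{JL}}=\be_{JL}\Om_E$, and similarly for $\be'=\om^b\wedge\al'$. Then
\begin{equation}\label{Wnormal}
\langle W(0,w)\al(w),\al'(0)\rangle\,\Om_M(w)=\Big[\sum_{J,L}\be_{JL}(w)\overline{\be'_{JL}(0)}+O(|w|^3)\Big]\Om_E(w).
\end{equation}
In these coordinates the metric is Euclidean up to $O(|w|^2)$. Therefore $r^2=|w|^2+O(|w|^4)$ and $\Om_M=(1+O(|w|^2))\Om_E$, and parallel transport from $w$ to $0$ is the identity up to $O(|w|^2)$. The lemma follows.
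\end{proof}

\subsection{Comparison with the heat operator}

\begin{prop}\label{compare}
For each integer $q\ge0$, there are constants $C,N_0$ such that
$$|\langle(T-T^0)\al,\al\rangle|\le\frac CN\,\|(1+t\De)^{-q}\al\|^2$$
for all $N\ge N_0$, all $n>a$, and all real currents $\al$ of bidegree $(m-k+1,m-k+1)$.
\end{prop}

\begin{proof}
Let $E(z,w)$ be the kernel of $T-T^0$. It suffices to show that
\begin{equation}\label{Ebound}
|\nabla^lE|\le\frac CN\,t^{-m-l/2}(1+r^2/t)^{-m-1},\qquad l\le4q.
\end{equation}
Indeed, the kernel of $(1+t\De)^q(T-T^0)(1+t\De)^q$ is then bounded by the right side of \eqref{Ebound} with $l=0$. By Schur's test, this operator has norm $O(1/N)$ on $L^2$.

\emph{Outside $\ucal_R$.} The right side of \eqref{Ebound} is at least $ct/N$, so we may bound the two kernels separately. Write $\Gamma_{n,b}=\rho^{n-a-1}\Gamma_{a+1,b}$. The coefficients of $\rho$ and $\Gamma_{a+1,b}$ are polynomials without constant term in $\Pi_N(z,w)$, its conjugate, and their derivatives. The coefficients of these polynomials are bounded, with their derivatives, by powers of $N$. By Lemma \ref{regions}(i), we can choose $R$ so that $\rho$ and $\Gamma_{a+1,b}$ are $O(N^{-m-2})$ together with their derivatives of order at most $4q$. In particular $\rho\le\frac12$. The derivatives of the kernel of $T$ are then
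$$O\big((nN)^m\,n^{4q}\,2^{-n}N^{-m-2}\big)=O(t/N).$$
Also $e^{-r^2/4t}\le N^{-Rn}\le(nN)^{-R}$. So by \eqref{heat}, the same bound holds for $T^0$ once $R$ is large. We now fix $R$.

\emph{Inside $\ucal_R$.} For $0\le s\le1$, put
$$D^s=sD_N+(1-s)r^2,\qquad W^s=sW_N+(1-s)\Phi_b.$$
Up to $O(t^\infty)$, the kernel $E$ equals
$$(4\pi t)^{-m}\int_0^1e^{-D^s/4t}\Big[W_N-\Phi_b-\frac{D_N-r^2}{4t}\,W^s\Big]ds.$$
Lemmas \ref{regions} and \ref{jets} and Taylor's formula give
\begin{align*}
|\nabla^l(D_N-r^2)|&\le C\big(r^{(4-l)_+}+N^{-2}r^{(2-l)_+}\big),\\
|\nabla^l(W_N-\Phi_b)|&\le C\big(r^{(2-l)_+}+t+N^{-2}\big).
\end{align*}
Since $t\le1/N$, the $l$-th derivatives of the bracket are $O\big(N^{-1}t^{-l/2}(1+r^2/t)^2\big)$. Moreover, for large $N$ we have $D^s\ge r^2/2$ and $|\nabla^lD^s|\le Cr^{(2-l)_+}$. Hence $|\nabla^le^{-D^s/4t}|\le Ct^{-l/2}e^{-r^2/16t}$. The Leibniz rule now yields \eqref{Ebound}.
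\end{proof}

\subsection{Summation over $n$}

We take $q=m+3$. Since the sums may diverge, we introduce the weights $w_n=(1+\ep n)^{-m-3}$, where $0\le\ep\le1$. Put $v_n=n^{k-m-3}w_n$. For $x\ge0$, let $n_x=\lceil x\rceil+k$. We claim that, uniformly in $\ep$ and $x$,
\begin{equation}\label{elementary}
\sum_{n\ge1}v_n(1+x/n)^{-2q}\ \le\ Cn_xv_{n_x}\ \le\ C'\sum_{n\ge k}v_ne^{-x/n}.
\end{equation}
To see this, note that $(n'/n)^3\le v_n/v_{n'}\le(n'/n)^{2q}$ for $n\le n'$. So the terms on the left with $n>n_x$ add up to $O(n_xv_{n_x})$. Each term with $n\le n_x$ is $O(v_{n_x})$, because $1+x/n\ge n_x/((k+1)n)$. For the second inequality, keep only the terms with $n_x\le n\le2n_x$. Since $e^{-y}\le C(1+y)^{-2q}$, all three quantities in \eqref{elementary} are in fact comparable.

Decompose $\al=\sum\al_\la$ into eigenforms of $\De$, and put $x_\la=\la/4N$, so that $t\la=x_\la/n$. Let $h_n=\sum_bc_b(n)\langle T^0\al,\al\rangle$. We have $c_b(n)\le Cn^{k-m-3}$ for all $n$, and $c_0(n)\ge cn^{k-m-3}$ for $n\ge k$. Hence Proposition \ref{compare} and \eqref{sums} give
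\begin{align*}
|N^{m+2-2k}V_n-h_n|&\le\frac CN\,n^{k-m-3}\sum_\la(1+x_\la/n)^{-2q}\|\al_\la\|^2,\\
h_n&\ge c\,n^{k-m-3}\sum_\la e^{-x_\la/n}\|\al_\la\|^2\qquad(n\ge k).
\end{align*}
The reverse of the last inequality holds for all $n$, with another constant. By \eqref{elementary},
$$\sum_nw_n|N^{m+2-2k}V_n-h_n|\le\frac CN\sum_nw_nh_n,\qquad\sum_nw_nh_n\asymp\sum_\la n_{x_\la}v_{n_{x_\la}}\|\al_\la\|^2.$$
For $\ep>0$ these sums are finite. Indeed, $n_xv_{n_x}\le C_\ep(1+x)^{-m-3}$, and $\al\in H^{-m-3}$ because $L^1\subset H^{-m-1}$. Therefore
$$\Big(1-\frac CN\Big)\sum_nw_nh_n\le N^{m+2-2k}\sum_nw_nV_n\le\Big(1+\frac CN\Big)\sum_nw_nh_n.$$
Since $V_n,h_n\ge0$, letting $\ep\downarrow0$ proves the main inequality of Theorem \ref{main}. For $\ep=0$ we have $n_xv_{n_x}\asymp(1+x)^{k-m-2}$, which gives \eqref{twosided}.\qed

\subsection{Proof of Corollary \ref{leading}}

As $N\to\infty$, $\hcal_N(\phi)$ increases to $\sum_{n,b}c_b(n)\|\om^b\wedge\al\|^2$. The term $b=0$ shows that this is infinite if $\al\notin L^2$, and that \eqref{Bmk} is positive definite.

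The integral in \eqref{SZsmooth} need not determine the pointwise form. So we must still check that \eqref{Bmk} is the form constructed in \cite[\S3.3]{SZb}. That form is obtained in the flat model $\rho=e^{-|z-w|^2}$ by integrating
\begin{equation}\label{SZform}
\frac1{4\pi^2}\sum_{j=1}^k\binom kj\Li(\rho)\big(\dcal\Li(\rho)\big)^{j-1}A^{k-j}
\end{equation}
over $w\in\C^m$, against forms with constant coefficients. Expand each dilogarithm. The resulting series converges in $L^1$, because $\sum_n|G_n|=O(r^{-2})$ by \eqref{Gn}, and $j\le m$. Let $j\ge2$, $n=n_1+\dots+n_j$ and $n'=n-n_1$. By Lemma \ref{product},
$$n_1^{-2}\rho^{n_1}G_{n_2}\cdots G_{n_j}=n_1^{-2}\rho^n(\Xi_0+n'\Xi_1+n'^2\Xi_2)\,\Xi_0^{j-2}.$$
In the flat model the $y_{pq}$ are constant, and derivatives of $\rho^n$ have integral zero. Hence the averages of $x_{pq}$, $\Xi_1$, $\Xi_2$ with respect to $\rho^n$ are $-y_{pq}/n$, $-2\Xi_0/n$, $\Xi_0/n^2$. The displayed term therefore has the same integral as
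$$n_1^{-2}(1-n'/n)^2\rho^n\Xi_0^{j-1}=n^{-2}\rho^n\Xi_0^{j-1}.$$
By \eqref{vandermonde}, the integral of \eqref{SZform} thus agrees with that of the kernel in Theorem \ref{exact}. By \eqref{Wnormal}, which is exact in the flat model, the latter is \eqref{Bmk}.\qed

\section{The complete expansion: Proof of Theorem \ref{expansion}}\label{s-expansion}

We first show that there are differential operators $\pcal^b_{ij}$ of order at most $2i$, independent of $n$ and $N$, such that
\begin{equation}\label{Texp}
\Big\|T\al-\sum_{i+j<p}t^iN^{-j}\pcal^b_{ij}\al\Big\|\le CN^{-p}\|\al\|_{H^{2p}}.
\end{equation}
By a partition of unity in $z$, we may work in one chart. Truncate the expansions of $D_N$ and $W_N$ before the order $N^{-p}$. This gives polynomials $D^{(\ep)}$, $W^{(\ep)}$ in $\ep=1/N$, with coefficients smooth near the diagonal. If $\ep$ and the support of $\chi$ are small, then $D^{(\ep)}\ge r^2/2$ on this support. We have $D_N-D^{(\ep)}=O(N^{-p}r^2)$ and $W_N-W^{(\ep)}=O(N^{-p})$ on $\ucal_R$. So the proof of Proposition \ref{compare}, with $l=0$ and a larger $R$, shows that replacing the kernel of $T$ by
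$$(4\pi t)^{-m}\chi(r)\,e^{-D^{(\ep)}/4t}\,W^{(\ep)}$$
changes $T$ by $O(N^{-p})$ in the $L^2$ operator norm.

Write $w=z+v$, and expand $\al(z+v)$ by Taylor's formula to degree $2p-1$, with integral remainder. By Minkowski's inequality, the remainder contributes $O(t^p\|\al\|_{H^{2p}})$ in $L^2$. For a real multi-index $I$, the coefficient of $\d^I\al(z)$ is
$$\frac{(4\pi t)^{-m}}{I!}\int\chi\,e^{-D^{(\ep)}/4t}\,W^{(\ep)}\,v^I\,\Om_M(z+v).$$
The phase has a nondegenerate minimum $0$ at $v=0$. By Laplace's method, this integral has an expansion in the integer powers $t^i$ with $2i\ge|I|$. The expansion is uniform in $(z,\ep)$ and its coefficients are smooth in $(z,\ep)$. Expanding them in $\ep$ proves \eqref{Texp}.

The operators $T$ are uniformly bounded on $L^2$ by Proposition \ref{compare}, and $\sum_nc_b(n)<\infty$. Thus $\bcal_N=\sum_{n,b}c_b(n)T_{N,n,b}$ is a bounded symmetric operator, and
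$$\var(Z_N,\phi)=N^{2k-m-2}\langle\bcal_N\al,\al\rangle\qquad(\al\in L^2).$$
Summing \eqref{Texp}, we find that $\bcal_N-\sum_{j<p}N^{-j}\pcal_j$ has norm $O(N^{-p})$ from $H^{2p}$ to $L^2$, where
$$\pcal_l=\sum_b\sum_{i+j=l}\Big(\sum_n\frac{c_b(n)}{(4n)^i}\Big)\pcal^b_{ij}.$$
By uniqueness of asymptotic expansions, the $\pcal_l$ are symmetric and independent of $p$. By duality, the remainder is also $O(N^{-p})$ from $L^2$ to $H^{-2p}$. By interpolation, it is $O(N^{-p})$ from $H^p$ to $H^{-p}$. This is the asserted estimate.

It remains to compute the first two coefficients. The expansions of $D_N$ and $W_N$ have no term of order $1/N$, so $\pcal^b_{01}=0$, and we may set $\ep=0$. We use \eqref{Dnormal} and \eqref{Wnormal}. At the center of the normal coordinates, up to $O(t^{3/2})$, the operator acts by $(\lcal^b)^*$ applied to the form with coefficients
\begin{multline*}
(4\pi t)^{-m}\int e^{-|w|^2/4t}\Big(1+\frac1{16t}\sum\mathsf R_{p\bar qj\bar l}\,w_p\bar w_qw_j\bar w_l\Big)\be_{JL}(w)\,\Om_E\\
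=\be_{JL}(0)+t\Big(4\sum_j\frac{\d^2\be_{JL}}{\d w_j\d\bar w_j}+2\sum_{j,l}\mathsf R_{j\bar jl\bar l}\,\be_{JL}\Big)(0)+O(t^{3/2}).
\end{multline*}
Here $\Scal=4\sum\mathsf R_{j\bar jl\bar l}$, and $\Ric$ has the matrix $2\sum_j\mathsf R_{p\bar qj\bar j}$. The Christoffel symbols are $-\sum_l\mathsf R_{p\bar qj\bar l}\bar w_l+O(|w|^2)$, together with their conjugates. It follows that at $0$, the operator $-\nabla^*\nabla=2\sum(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j)$ acts on coefficients as $4\sum\d^2/\d w_j\d\bar w_j+\Ric$. Therefore
$$\pcal_{00}^b=(\lcal^b)^*\lcal^b,\qquad\pcal^b_{10}=-(\lcal^b)^*\big(\nabla^*\nabla+\Ric-\tfrac12\Scal\big)\lcal^b,$$
which gives $\acal_0$ and $\acal_1$.\qed

\medskip
For $k=1$ and $\al=f\Om_M$, we have $\Ric\al=\Scal\cdot\al$, and $\acal_1$ reduces to the coefficient in \cite[Theorem 1.1]{Sh}. In this case, for smooth $f\ne0$,
$$\frac{N^m\var(Z_N,\phi)}{\hcal_N(\phi)}=1-\frac{\zeta(m+3)}{8\,\zeta(m+2)}\,\frac{\int\Scal f^2\,\Om_M}{\int f^2\,\Om_M}\,\frac1N+O(N^{-2}).$$
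So the error in Theorem \ref{main} cannot be improved, for example on $\C\mathbb P^m$.

\section{Number and volume variances: Proof of Theorem \ref{number}}\label{s-number}

Let $\eta$ be a real $(1,1)$-form, and let $0\le j\le m-1$. Diagonalizing $\eta$ at a point gives
$$|\om^j\wedge\eta|^2=(j!)^2\Big[\binom{m-1}j|\eta|^2+\binom{m-2}{j-1}\big((\tr\eta)^2-|\eta|^2\big)\Big],$$
where the second term is absent if $j=0$. If $\eta=i\ddbar f$ with $f$ smooth, then $\tr\eta=-\frac12\De f$. The second term is a multiple of $\eta^2\wedge\om^{m-2}/\Om_M$ and has integral zero. Hence
$$\|\om^j\wedge\ddbar f\|^2=\frac{j!\,(m-1)!}{4\,(m-1-j)!}\,\|\De f\|^2.$$
We apply this to $e^{-\De/(8nN)}f$ with $j=m-k+b$. For $f\in L^1$ and $\phi=f\om^{m-k}/(m-k)!$, we get
\begin{equation}\label{scalar}
\hcal_N(\phi)=\frac1{16}\sum_{n\ge1}\gamma_{mk}(n)\,\big\|\De e^{-\De/(8nN)}f\big\|^2.
\end{equation}
This also gives the constants listed after Corollary \ref{leading}.

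Now let $f=1_U$ and $g=g_U$. Then $(Z_N,\phi)=\vol_{2m-2k}[Z_N\cap U]$ and
$$g(t)=\langle(1-e^{-t\De})f,f\rangle=\tfrac12\|f-e^{-t\De}f\|_{L^1},\qquad-g''(t)=\|\De e^{-t\De/2}f\|^2.$$

\subsection{Sets of finite perimeter}

The functions $g'$ and $-g''$ are nonnegative and decreasing. By the monotone density theorem, we may differentiate \eqref{perimeter} twice:
\begin{equation}\label{gsecond}
-g''(t)=t^{-3/2}\Big[\frac{\per(U)}{4\sqrt\pi}+o(1)\Big]\qquad(t\to0).
\end{equation}
The times $t=1/(4nN)$ tend to zero uniformly in $n$, and $\gamma_{mk}(n)=O(n^{-3})$. So \eqref{scalar} gives $\hcal_N(\phi)=N^{3/2}[\nu_{mk}\per(U)+o(1)]$, and Theorem \ref{main} applies.

Suppose that $\d U$ is smooth. Then $-g''(t)=\langle\De e^{-t\De}df,df\rangle$ is the integral over $\d U\times\d U$ of minus the time derivative of the heat kernel on $1$-forms, evaluated on the unit conormals. By \eqref{heat} and Laplace's method on $\d U$, it has an expansion in the powers $t^{-3/2+j}$, $j=0,1,\dots$. The $o(1)$ in \eqref{gsecond} is thus $O(t)$. This completes the proof of (i).

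\subsection{Arbitrary Borel sets}

We need the following doubling estimate. Its proof is a semigroup argument of the kind used by Ledoux \cite{Le}.

\begin{lem}\label{doubling}
If $\Lambda\ge1$ and $\Lambda t\le1$, then $g(\Lambda t)\le C_1\sqrt\Lambda\,g(t)$, with $C_1$ independent of $U$.
\end{lem}

\begin{proof}
Let $F=e^{-t\De}f$. Then $\nabla F(z)=\int\nabla_z\mathsf h_t(z,w)(f(w)-f(z))\,\Om_M(w)$. By \eqref{gradient} and the concavity of $g$,
$$\|\nabla F\|_{L^1}\le Ct^{-1/2}g(2t)\le2Ct^{-1/2}g(t).$$
For $|\xi|\le1$ and $s\le1$, \eqref{gradient} also gives
$$\langle F-e^{-s\De}F,\xi\rangle=\int_0^s\langle\nabla F,\nabla e^{-y\De}\xi\rangle\,dy\le C\sqrt s\,\|\nabla F\|_{L^1}.$$
Taking $s=\Lambda t$, we conclude that
$$2g(\Lambda t)\le2\|f-F\|_{L^1}+\|F-e^{-\Lambda t\De}F\|_{L^1}\le(4+C\sqrt\Lambda)\,g(t).\qedhere$$
\end{proof}

Let $k=m$ and $t=1/N$. By \eqref{twosided},
$$\var(\ncal_N^U)\asymp N^m\langle\min(1,t\De)^2f,f\rangle.$$
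The inner product is $O(g(t))$, since $\min(1,x)^2\le2(1-e^{-x})$. For the reverse bound, fix $\Lambda=\max(1,16C_1^2)$. The function $(1-e^{-x})-\frac2\Lambda(1-e^{-\Lambda x})$ is bounded, and it is negative for small $x>0$. It is therefore at most $C\min(1,x)^2$. By Lemma \ref{doubling}, for $N\ge\Lambda$,
$$C\langle\min(1,t\De)^2f,f\rangle\ge g(t)-\tfrac2\Lambda\,g(\Lambda t)\ge\tfrac12g(t).$$
Thus $\var(\ncal^U_N)\asymp N^mg(1/N)$. The lemma also gives $g(t)\ge c\sqrt t\,g(1)$, and $g(1)\ge c\vol(U)\vol(M\smallsetminus U)$ because $\mathsf h_1>0$. The last assertion of (ii) follows from (i) if $\per(U)<\infty$, and from \eqref{perimeter} otherwise.\qed

\section{Asymptotic normality: Proof of Theorem \ref{normal}}\label{s-normal}

Cases (i) and (ii) satisfy the variance hypothesis by Theorem \ref{number}(ii) and Corollary \ref{leading}, respectively. For the general statement, we follow the scheme of Nazarov and Sodin \cite{NS2}, in which clustering gives bounds on cumulants. Estimates with polynomial losses suffice here, because the total volume of $Z_N$ is deterministic.

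Let $X=N^{m-k}(Z_N,\phi_N)$, so that $\var(X)\ge N^\ep$. We shall show that its cumulants satisfy
\begin{equation}\label{cumulant}
\kappa_p(X)=O(N^{m+1})\qquad\text{for each }p\ge2.
\end{equation}
Then all cumulants of sufficiently high order of the normalized variable tend to zero. By Janson's theorem \cite[Theorem 1]{Ja}, this implies convergence to the Gaussian.

Fix $p$, and put $\de=N^{-1/2+1/(2mp)}$. Partition $M$ into the Voronoi cells $Q_i$ of a maximal $\de$-separated set. Write $X=\sum X_i$, where $X_i=N^{m-k}(Z_N,1_{Q_i}\phi_N)$. For a tuple $I$ of indices, let $X_I=\prod_{i\in I}X_i$. We denote by $\mu_j$ the volume measure on the common zeros of the first $j$ sections, so that $\mu_0=\Om_M$.

\begin{lem}\label{moments}
$\E|X_i|^p=O(N)$, uniformly in $i$.
\end{lem}

\begin{proof}
Let $B_\de\subset B_{2\de}$ be concentric balls. Apply \eqref{PL} to $\om^{m-j}$ times a cutoff function adapted to these balls. Since $\de^{-2}\le N$, we get
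$$\mu_j(B_\de)\le CN\int_{B_{2\de}}(1+|u_j|)\,d\mu_{j-1}.$$
The function $u_j$, associated with the $j$-th section, is independent of $\mu_{j-1}$. By Minkowski's inequality, $\|\mu_j(B_\de)\|_{L^p}\le CN\|\mu_{j-1}(B_{2\de})\|_{L^p}$. Iterating, we obtain $\|X_i\|_{L^p}\le CN^m\de^{2m}=CN^{1/p}$.
\end{proof}

\begin{lem}\label{cluster}
Suppose that $|I|+|J|\le p$ and that the cells in $I$ are at distance at least $\de$ from those in $J$. Then $\cov(X_I,X_J)=O(N^{-\infty})$, uniformly in $I$ and $J$.
\end{lem}

\begin{proof}
We represent the sections in unitary frames, so that their covariance is $\Pi_N$. Let $z_1,\dots,z_l$, with $l\le p$, have mutual distances at least $\de'\in(0,1)$. We first show that the matrix $G=(\Pi_N(z_i,z_j))$ satisfies
\begin{equation}\label{gram}
G\ge c\,\de'^{\,2(l-1)}.
\end{equation}
Fix $N_1$ such that $L^{N_1}$ is very ample. For $j\ne i$, there is a section of $L^{N_1}$, bounded by $1$, that vanishes at $z_j$ and has norm at least $c\de'$ at $z_i$. Multiply these $l-1$ sections by a section of $L^{N-(l-1)N_1}$ that has $L^2$ norm $1$ and has norm at least $1$ at $z_i$. It follows that evaluation at $z_1,\dots,z_l$ has a right inverse of norm $O(\de'^{\,1-l})$, which is \eqref{gram}.

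By the Kac--Rice formula \cite{BSZ}, \cite[Ch.~6]{AW}, the current $\E Z_N^{\boxtimes l}$ is given at distinct points by the form
\begin{equation}\label{KR}
(\pi^l\det G)^{-k}\;\E\Big[\bigwedge_{\nu=1}^l\bigwedge_{j=1}^k\tfrac i2\,ds_j(z_\nu)\wedge\overline{ds_j(z_\nu)}\ \Big|\ s_j(z_\nu)=0\text{ for all }j,\nu\Big].
\end{equation}

Next we bound the mass of close pairs. For small $\de'$,
\begin{equation}\label{close}
\E(\mu_k\otimes\mu_k)\{0<r<\de'\}\le N^C\de'^{\,2}.
\end{equation}
For $k<m$, this follows from Lelong's monotonicity formula, which gives $\mu_k(B_{\de'})\le C\de'^{\,2(m-k)}\mu_k(M)$. For $k=m$, we use \eqref{KR} with $l=2$, where $\det G\ge cr^2$ by \eqref{gram}. If $s=(s_1,\dots,s_m)$ vanishes at both points, then by Taylor's formula its complex Jacobian at each of them is $O(r\|s\|_{\ccal^2}^m)$. The conditional law of $s$ is the standard Gaussian law on a subspace, so the conditional moments of $\|s\|_{\ccal^2}$ are bounded by powers of $N$. Hence \eqref{KR} is $O(N^Cr^{4-2m})$, which gives \eqref{close}.

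Now take $\de'=N^{-q}$ with $q\ge1$ fixed. The variable $X_I$ is an integral over $|I|$-tuples of points of $Z_N$. If $k<m$, tuples with repeated points have measure zero. If $k=m$, we group equal points, and thus write $X_I$ as a finite sum of sums over tuples of distinct zeros. Let $X_I'$ be the result of discarding the tuples that contain two distinct points at distance less than $\de'$. Since $\mu_k(M)=O(N^k)$, we have $|X_I|,|X_I'|\le N^C$. By \eqref{close}, $\E|X_I-X_I'|\le N^{C-2q}$, with $C$ independent of $q$. The same holds for $J$.

The moments $\E X_I'X_J'$, $\E X_I'$ and $\E X_J'$ are integrals of the forms \eqref{KR} over configurations with mutual distances at least $\de'$. By Wick's formula, the coefficients of \eqref{KR} are fixed polynomials in the derivatives of order at most $2$ of $\Pi_N$ at the pairs $(z_i,z_j)$, divided by a fixed power of $\det G$. If we replace by zero all entries that link the cells in $I$ to those in $J$, we obtain the product of the forms for the two groups. These entries are $O(N^{-\infty})$ by Lemma \ref{regions}(i). All other entries, and also $1/\det G$ by \eqref{gram}, are bounded by powers of $N$. Hence $\cov(X_I',X_J')=O(N^{-\infty})$, and so $\cov(X_I,X_J)=O(N^{C-2q})$. Since $q$ is arbitrary, the lemma follows.
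\end{proof}

To prove \eqref{cumulant}, expand $\kappa_p(X)$ as the sum of the joint cumulants $\kappa(X_{i_1},\dots,X_{i_p})$. Suppose that the cells of a tuple split into two groups at distance at least $\de$. A joint cumulant is a polynomial in the moments that vanishes when the moments factor over the two groups. So by Lemma \ref{cluster}, such tuples contribute $O(N^{-\infty})$ in total. Each cell lies within distance $\de$ of a bounded number of cells, so there are $O(\de^{-2m})=O(N^m)$ other tuples. Each of them contributes $O(N)$, by Lemma \ref{moments} and H\"older's inequality. This proves \eqref{cumulant} and Theorem \ref{normal}.\qed

\section{Open problems}\label{s-open}

\begin{enumerate}
\item Does Theorem \ref{normal}(ii) hold for $m=2$? The variance hypothesis of that theorem fails for smooth forms in this dimension. However, in every dimension $(Z_N,\phi)$ is asymptotically normal when $0\ne\ddbar\phi\in L^2$. This follows from the smooth case \cite{SZb,Gu} by approximating $\phi$ with $e^{-s\De}\phi$ and applying \eqref{twosided} to the difference. For $m=2$, what remains is the case where $N^{4-2k}\var(Z_N,\phi)$ tends to infinity without exceeding a fixed positive power of $N$ for all large $N$.

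\item Our proof of Theorem \ref{normal} gives no rate of convergence. For smooth test forms, it is natural to expect the Berry--Esseen rate $N^{-m/2}$.

\item Lemma \ref{product} uses the fact that the $k$ sections have the same covariance. Is there an analogue of Theorem \ref{exact} for sections of different line bundles, or for a random section of a vector bundle of rank $k$?
\end{enumerate}

\end{document}
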